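# A one-inequality proof of Gurvits's van der Waerden–Schrijver theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits bounded from below the coefficient of $x_1\cdots x_n$ in a POS-hyperbolic polynomial. The known proofs establish two things: differentiation preserves a class of polynomials, and within that class it loses little capacity. We replace both by one lower bound for the modulus of a polynomial on sectors of the complex plane. This bound passes from a polynomial to its derivative by one factorization and the AM–GM inequality. Hyperbolicity is used only for the original polynomial. The proof is self-contained and gives the theorem at full strength.

## 1. The theorem and what is new

Write $\mathbf 1=(1,\dots,1)$, let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis, and let $\partial_m$ denote differentiation in the $m$th variable. Inequalities between vectors are coordinatewise. Put
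$$g(1)=1,\qquad g(k)=\Big(\frac{k-1}{k}\Big)^{k-1}\quad(k\ge2).$$

Let $p$ be a real homogeneous polynomial of degree $n$ in $n$ variables with $p(\mathbf 1)>0$. For $X\in\mathbb R^n$, let $\lambda_1(X),\dots,\lambda_n(X)$ be the roots of $t\mapsto p(t\mathbf 1-X)$. Call $p$ *POS-hyperbolic* if these roots are real for every $X$ and nonnegative for $X\ge0$. The *rank* $R_m$ is the number of indices $j$ with $\lambda_j(\mathbf e_m)\ne0$.

**Theorem 1 (Gurvits [1]).** *If $p$ is POS-hyperbolic and $p(x)\ge x_1\cdots x_n$ for all $x>0$, then*
$$\partial_1\cdots\partial_n\,p\ \ge\ \prod_{m=1}^n g\big(\min(R_m,\ n+1-m)\big).$$

The left side is a constant, namely the coefficient of $x_1\cdots x_n$. The theorem contains the van der Waerden bound for permanents, proved by Falikman [10] and Egorychev [11], and Schrijver's bound for regular bipartite graphs [12].

### Known proofs

The original proof [1, 2] uses the theory of hyperbolic polynomials. Gurvits later gave an elementary proof [3] in terms of *stable* polynomials, those with no zero in
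$$H=\{z\in\mathbb C^n:\operatorname{Re}z>0\}.$$
That proof and its concise form by Laurent and Schrijver [4] are the simplest I know. Other treatments of the theorem, or of its $n!/n^n$ case, appear in [5–8] and, in 2026, in [9, §2.1].

The standard argument repeatedly replaces $q$ by $\partial_mq|_{x_m=0}$. It has three parts.

1. **Closure.** The new polynomial is stable or zero. In [3] this uses the Gauss–Lucas theorem, a class of strictly stable polynomials, a perturbation and a limit lemma. In [4] it uses a modulus inequality for each derived polynomial and a case analysis. In [9] it uses Gauss–Lucas and two applications of Hurwitz's theorem.
2. **Real roots.** When the other variables are positive, $q$ has real nonpositive roots in $x_m$.
3. **A real inequality.** If $f$ is real-rooted of degree at most $k$ with nonnegative coefficients, then $f'(0)\ge g(k)\inf_{t>0}f(t)/t$. The case $f(0)=0$ is treated separately.

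### What is new

Proposition 2 below replaces all three parts by one estimate, whose proof is about as long as that of part 3 alone. The idea is to run Gurvits's AM–GM computation at complex points and accept the loss of a cosine factor. On the positive axis this factor is $1$, so the constant is unchanged. Elsewhere it is positive, which is all that is needed to locate the roots at the next step.

This simplifies the proof in three ways.

- The induction hypothesis is a single inequality. There is no separate closure theorem or real-rootedness lemma, and no perturbation or limit of polynomials.
- The degenerate cases, in which $f(0)=0$ or $f$ is constant, cannot occur.
- Nonnegativity of the coefficients is never needed.

Induction by differentiation and the AM–GM computation are due to Gurvits [1; 3, Lemma 3.2]. Step 1 below is a version of Laurent and Schrijver's observation [4] that the negated roots lie in the cone spanned by the other variables. Harvey and Lawson [5] also differentiate without setting variables to zero. Inequality (S1) is due to Petrovitch [13], and Wilf [14] used it for a quantitative Gauss–Lucas theorem. Lemma 3 is known [15, 2] and is proved here in full.

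## 2. The sector inequality

A *sector* of *half-angle* $\theta\in[0,\pi/2)$ is a set
$$S=\{w\in\mathbb C\setminus\{0\}:\ |\arg(w/\omega)|\le\theta\},\qquad |\omega|=1 .$$
The direction $\omega$ is arbitrary. A sector is closed under addition, and the reciprocals of its elements form a sector of the same half-angle. We need two more facts.

**(S1)** *If $w_1,\dots,w_d\in S$, then $\big|\sum w_j\big|\ge\cos\theta\sum|w_j|$.*

This follows by adding the inequalities $\operatorname{Re}(w_j/\omega)\ge|w_j|\cos\theta$.

**(S2)** *If $r\ne0$ and $r\notin S$, then some sector contains both $S$ and $-r$.*

Indeed, rotate so that $\omega=1$. Then $|\arg(-r)|<\pi-\theta$, so $[-\theta,\theta]$ and $\arg(-r)$ lie in an interval of length less than $\pi$.

**Proposition 2.** *Let $p\in\mathbb C[z_1,\dots,z_n]$. Put $p_0=p$ and $p_m=\partial_mp_{m-1}$, and let $k_m$ be an integer upper bound for the degree of $p_{m-1}$ in $z_m$. Let $(\mathrm I_m)$ be the statement that, for every sector $S$ with half-angle $\theta$ and every $z\in S^n$,*
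$$|p_m(z)|\ \ge\ g(k_1)\cdots g(k_m)\,(\cos\theta)^{n+m}\,|z_{m+1}\cdots z_n| .$$
*Then $(\mathrm I_0)$ implies $(\mathrm I_1),\dots,(\mathrm I_n)$. It also implies that $k_m\ge1$ and $p_m(\mathbf 1)/p_{m-1}(\mathbf 1)>0$ for $1\le m\le n$.*

*Proof.* Assume $(\mathrm I_{m-1})$. Fix $S$ and $z\in S^n$, and write $k=k_m$. Since $p_{m-1}(z)\neq0$, we can factor
$$f(t):=p_{m-1}(z+t\mathbf e_m)=f(0)\prod_{j=1}^d\Big(1+\frac t{r_j}\Big),\qquad d\le k .$$
Put $A=\sum_j1/|r_j|$.

*Step 1.* Every $r_j$ lies in $S$. Otherwise, by (S2), some sector contains $S$ and $-r_j$, and hence all coordinates of $z-r_j\mathbf e_m$. But $p_{m-1}$ vanishes at this point, contrary to $(\mathrm I_{m-1})$. Therefore (S1), applied to the numbers $1/r_j$, gives
$$|p_m(z)|=|f'(0)|=|f(0)|\,\Big|\sum_j\frac1{r_j}\Big|\ \ge\ A\,|f(0)|\cos\theta. \tag{1}$$

*Step 2.* Let $\tau>0$ and $t=\tau z_m/|z_m|$. Then $z+t\mathbf e_m\in S^n$ and $|z_m+t|\ge\tau$. So $(\mathrm I_{m-1})$ gives $|f(t)|\ge C\tau$, where
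$$C=g(k_1)\cdots g(k_{m-1})\,(\cos\theta)^{n+m-1}\,|z_{m+1}\cdots z_n|>0 .$$
In particular $f$ is not constant, so $k\ge d\ge1$ and $A>0$. The triangle inequality and AM–GM, with $k-d$ extra factors equal to $1$, give
$$C\tau\ \le\ |f(0)|\prod_{j=1}^d\Big(1+\frac\tau{|r_j|}\Big)\ \le\ |f(0)|\Big(1+\frac{A\tau}k\Big)^k .$$
With $s=A\tau$, this says that $A|f(0)|\ge Cs(1+s/k)^{-k}$ for all $s>0$. Take $s=k/(k-1)$, or let $s\to\infty$ if $k=1$. We obtain
$$A\,|f(0)|\ \ge\ g(k)\,C. \tag{2}$$

Together, (1) and (2) give $(\mathrm I_m)$.

Finally, take $S=(0,\infty)$ and $z=\mathbf 1$. All $r_j$ are then positive, so $p_m(\mathbf 1)/p_{m-1}(\mathbf 1)=\sum_j1/r_j>0$. ∎

## 3. Proof of Theorem 1

Let $p$ be as in Theorem 1. It remains to translate its hypotheses into $(\mathrm I_0)$ and degree bounds. By homogeneity,
$$p(\mathbf 1+tX)=p(\mathbf 1)\prod_{j=1}^n\big(1+t\lambda_j(X)\big)\qquad(X\in\mathbb R^n,\ t\in\mathbb C). \tag{3}$$

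**Lemma 3.** *If $x>0$ and $\operatorname{Re}w\ge0$, then $|p(x+w)|\ge p(x)$.*

*Proof.* We first show, by Gårding's argument, that $p$ has no zero in $H$. Up to a positive factor, every point of $H$ has the form $\mathbf 1+v+iy$ with $v>0$ and $y$ real. The polynomials
$$h_s(t)=p(\mathbf 1+tv+isy),\qquad 0\le s\le1,$$
all have degree $n$ and leading coefficient $p(v)>0$, so their roots move continuously with $s$. By (3), the roots of $h_0$ are negative. Also by (3), $h_s(ib)=p(\mathbf 1+i(bv+sy))\neq0$ for real $b$. The roots therefore stay in the open left half-plane, and $h_1(1)\ne0$ as claimed.

Now factor $p(tx+w)=p(x)\prod_{j=1}^n(t-t_j)$. If $\operatorname{Re}t>0$ then $tx+w\in H$, so every $t_j$ has real part at most $0$. Thus $|1-t_j|\ge1$, and setting $t=1$ proves the lemma. ∎

*Proof of Theorem 1.* Let $S$ be a sector with direction $\omega$ and half-angle $\theta$. For $z\in S^n$, write $z/\omega=x+iy$. Then $x_j\ge|z_j|\cos\theta>0$, so homogeneity and Lemma 3 give
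$$|p(z)|=|p(x+iy)|\ \ge\ p(x)\ \ge\ x_1\cdots x_n\ \ge\ (\cos\theta)^n|z_1\cdots z_n| .$$
This is $(\mathrm I_0)$.

For $0<x\le\mathbf 1$ and $t\to+\infty$, Lemma 3 with $w=\mathbf 1-x$, followed by (3), gives
$$0<p(x+t\mathbf e_m)\le p(\mathbf 1+t\mathbf e_m)=O(t^{R_m}).$$
So the polynomial $\partial_m^{R_m+1}p$ vanishes on a cube, and hence identically. Thus $p_{m-1}$ has degree at most $R_m$ in $z_m$. Its total degree is at most $n+1-m$.

We may therefore apply Proposition 2 with $k_m=\min(R_m,n+1-m)$. Statement $(\mathrm I_n)$ with $\theta=0$ reads $|p_n|\ge\prod_m g(k_m)$. The constant $p_n=\partial_1\cdots\partial_np$ is positive, because $p(\mathbf 1)$ and all the ratios $p_m(\mathbf 1)/p_{m-1}(\mathbf 1)$ are positive. ∎

## 4. Other forms of the theorem

The proof is complete. The remarks below show what it gives in the settings of the earlier papers.

**The capacity form.** Let $\operatorname{Cap}(p)=\inf_{x>0}p(x)/(x_1\cdots x_n)$. If this is positive, Theorem 1 applied to $p/\operatorname{Cap}(p)$ gives
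$$\partial_1\cdots\partial_np\ \ge\ \operatorname{Cap}(p)\prod_{m=1}^n g\big(\min(R_m,n+1-m)\big).$$
In [1] this form is stated for polynomials with nonnegative coefficients. For these, the case $\operatorname{Cap}(p)=0$ and the upper bound $\partial_1\cdots\partial_np\le\operatorname{Cap}(p)$ are immediate.

**The stable form.** In [3, Theorem 2.4] and [4], stability is assumed and $R_m$ is replaced by the degree of $p$ in $z_m$. The first paragraph of the proof of Lemma 3 and the comparison of rank with degree are then unnecessary. The whole proof consists of Proposition 2, the second paragraph of the proof of Lemma 3, and the one-line verification of $(\mathrm I_0)$.

**Permanents.** Here Section 3 is not needed at all. Let $B=(b_{lj})$ be doubly stochastic and let $p(z)=\prod_l\sum_jb_{lj}z_j$, so that $p_n=\operatorname{per}B$. For $z\in S^n$, (S1) and weighted AM–GM give
$$|p(z)|\ \ge\ (\cos\theta)^n\prod_l\sum_jb_{lj}|z_j|\ \ge\ (\cos\theta)^n\prod_{l,j}|z_j|^{b_{lj}}=(\cos\theta)^n|z_1\cdots z_n| .$$
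Proposition 2 with $k_m=n+1-m$ now gives the van der Waerden bound
$$\operatorname{per}B\ \ge\ g(1)\cdots g(n)=\frac{n!}{n^n}.$$
If each column has at most $k\le n$ nonzero entries, take $k_m=\min(k,n+1-m)$ instead. This gives Gurvits's sharpening of Schrijver's bound,
$$\operatorname{per}B\ \ge\ g(k)^{n-k}\,\frac{k!}{k^k}.$$

**Why sectors.** Gurvits [2] observed that the hypotheses can be expressed as the single inequality $|p(z)|\ge\prod_j\operatorname{Re}z_j$ on $H$. For the induction he converted it back into hyperbolicity and capacity. That inequality does not pass to derivatives one variable at a time: $f(z)=1+z^2$ satisfies $|f(z)|\ge\operatorname{Re}z$ on the right half-plane, yet $f'(0)=0$. Using sectors in every direction excludes such examples and lets the inequality itself serve as the induction hypothesis.

## References

1. L. Gurvits, *Hyperbolic polynomials approach to Van der Waerden/Schrijver-Valiant like conjectures: sharper bounds, simpler proofs and algorithmic applications*, arXiv:math/0510452 (2005); Proc. STOC 2006.
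2. L. Gurvits, *A proof of hyperbolic van der Waerden conjecture: the right generalization is the ultimate simplification*, arXiv:math/0504397 (2005).
3. L. Gurvits, *Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008), R66.
4. M. Laurent and A. Schrijver, *On Leonid Gurvits's proof for permanents*, Amer. Math. Monthly 117 (2010), 903–911.
5. F. R. Harvey and H. B. Lawson, Jr., *Hyperbolic polynomials and the Dirichlet problem*, arXiv:0912.5220, Appendix B.
6. D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011), 53–84.
7. R. Pemantle, *Hyperbolicity and stable polynomials in combinatorics and probability*, arXiv:1210.3231.
8. L. Gurvits and J. Leake, *Counting matchings via capacity preserving operators*, arXiv:1804.04351.
9. Y. Lavi, *The Marcus–Minc transform inequality*, arXiv:2609.29262 (2026).
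10. D. I. Falikman, *Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix*, Math. Notes 29 (1981), 475–479.
11. G. P. Egorychev, *The solution of van der Waerden's problem for permanents*, Adv. Math. 42 (1981), 299–305.
12. A. Schrijver, *Counting 1-factors in regular bipartite graphs*, J. Combin. Theory Ser. B 72 (1998), 122–135.
13. M. Petrovitch, *Module d'une somme*, Enseign. Math. 19 (1917), 53–56.
14. H. S. Wilf, *Some applications of the inequality of arithmetic and geometric means to polynomial equations*, Proc. Amer. Math. Soc. 14 (1963), 263–265.
15. L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.
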